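\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \U {\mathcal U}
\def \V {\mathcal V}
\def \W {\mathcal W}
\def \D {\mathcal D}
\def \B {\mathcal B}
\def \F {\mathcal F}
\def \C {\mathcal C}
\def \nv {\mathrm{nv}}

\numberwithin{equation}{section}

\begin{document}

\title[Failure of the infimum rule]{Failure of the infimum rule\\ for entropy of an open cover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an amenable group action, the entropy of a partition is the infimum of its normalized Shannon entropies over all finite subsets of the group. Downarowicz, Frej and Romagnoli asked whether the topological entropy of an open cover obeys the same rule, a question which was open even for $\Z$. Using Zhang's local sofic entropy, we show that the rule fails in every action of positive entropy of every countably infinite amenable group: covers with arbitrarily small infimum carry almost all of the entropy. We find the optimal inequalities which replace the rule. We also show that the variational principle for naive entropy, the invariant defined by this infimum, holds only for amenable groups, and that an orbit IE-pair need not be an entropy pair for any sofic approximation.
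\end{abstract}

\maketitle

\section{Introduction}

The entropy of an amenable group action is usually defined by averaging along a F\o lner sequence. For a partition the F\o lner sequence can be dispensed with. Shannon entropy is strongly subadditive, and hence the limit equals the infimum over all non-empty finite subsets of the group \cite{MO, DFR}. The topological entropy of Adler, Konheim and McAndrew \cite{AKM} is built from open covers. For a finite open cover $\U$ of a compact $G$-space $X$, the corresponding \emph{infimum rule} would read
\begin{equation} \label{rule}
h (G, \U)= \inf_F \frac{1}{|F|} \log N \Big(\bigvee_{g\in F} g^{- 1} \U, X\Big).
\end{equation}
The right-hand side makes sense for every group. It is called the \emph{naive entropy} of $\U$ \cite{Burton}, and we denote it by $h^\nv (G, \U)$.

Downarowicz, Frej and Romagnoli \cite{DFR} proved \eqref{rule} for covers by disjoint sets, and proved that its two sides have the same supremum over all open covers. They showed by examples that Shearer's inequality, on which their argument rests, can fail for overlapping sets. They left open whether \eqref{rule} itself is true, even for $G= \Z$.

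The entropy of a single overlapping cover is the basic quantity of local entropy theory. It defines entropy pairs \cite{Bl}, and it satisfies a variational principle of its own \cite{BGH, R, HYZ}; see \cite{GRL} for a survey. After the introduction of sofic entropy by Bowen \cite{Bo10} and by Kerr and Li \cite{KL11}, Zhang \cite{Z} extended this local theory to sofic groups. His idea is to count the products of members of one cover that are needed to cover a set of approximate orbits, and to sort these orbits by their empirical measures. An estimate made for one product at a time then applies both to the topological entropy of the cover and to all of its measure-theoretic entropies.

In this paper we use that idea to answer the question of \cite{DFR} in the negative, and to determine the systems in which the rule holds. Let $G$ be any infinite amenable group acting on any compact metric space. For every finite open cover $\V$ and every $\epsilon> 0$ we construct a finite open cover $\U$ with
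$$h^\nv (G, \U)< \epsilon\quad \text{and}\quad h (G, \U)\ge h (G, \V)- \epsilon.$$
The second inequality also holds for all invariant measures at once (Theorem \ref{main}). So \eqref{rule} holds for all open covers of a system if and only if the system has zero entropy.

We also find what survives of the rule, for all sofic groups. The optimal replacement for the factor $1/ |F|$ is the covering density of $F$ (Theorem \ref{density}). Moreover $h (G, \U)$ exceeds $h^\nv (G, \U)$ by at most a logarithmic factor, which is asymptotically sharp (Theorem \ref{log}).

For non-amenable groups the infimum goes wrong even after the supremum over covers is taken. Burton \cite{Burton} proved that naive topological entropy dominates naive measure-theoretic entropy, which is one half of a variational principle. We show that the other half fails for a uniquely ergodic subshift over every non-amenable group, and that the subshift can be chosen minimal when the group is residually finite (Theorem \ref{vp}). Finally, every sofic entropy pair is an orbit IE-pair \cite{KL13}, and the converse is recorded as unknown in \cite[Section 3.3]{GRL}. Theorem \ref{pairs} gives a counterexample which works for all sofic approximations simultaneously.

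Several tools are borrowed. Sets of integers whose translates cover inefficiently go back to Newman \cite{New}. The proof of Theorem \ref{main} uses the sampling argument of Katz and Trevisan \cite{KT} for locally decodable codes. The minimal subshift is modelled on the Toeplitz constructions of \cite{Wi, CP}. The last example is a topological form of Bowen's zero entropy inverse limits \cite{Bo16}, and is built from the Ornstein--Weiss map \cite{OW}.

Section 2 fixes notation and recalls the results of \cite{Z} that we need. Section 3 contains the optimal inequalities and the first counterexamples. The main theorem is proved in section 4. Sections 5 and 6 treat the variational principle and entropy pairs for non-amenable groups.

\section{Preliminaries}

In this section we recall the naive and the sofic entropy of a cover.

Throughout, $G$ is a countably infinite group with unit $e$, acting by homeomorphisms on a non-empty compact metric space $(X, \rho)$. We write $\F_G$ for the family of non-empty finite subsets of $G$, $\C_X^o$ for the family of finite open covers of $X$, and $\mathcal M (X, G)$ for the set of invariant Borel probability measures. On a shift space $A^G$ the action is $(g x)_h= x_{h g}$. We put $[d]= \{1, \dots, d\}$ and $H (p)= - p\log p- (1- p)\log (1- p)$.

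Let $\U$ be a finite Borel cover. For $Y\subseteq X$, $N (\U, Y)$ is the least number of members of $\U$ needed to cover $Y$. For a probability measure $\mu$, $H_\mu (\U)$ is the infimum of the Shannon entropies of the finite Borel partitions finer than $\U$. With $\U_F= \bigvee_{g\in F} g^{- 1} \U$ and $\mu\in \mathcal M (X, G)$, set
$$h^\nv (G, \U)= \inf_{F\in \F_G} \frac{\log N (\U_F, X)}{|F|}, \qquad h^\nv_\mu (G, \U)= \inf_{F\in \F_G} \frac{H_\mu (\U_F)}{|F|}\le h^\nv (G, \U).$$
The supremum of the first quantity over open covers is $h^\nv (G, X)$. The supremum of the second over partitions is $h^\nv_\mu (G, X)$.

When $G$ is sofic we fix a sofic approximation $\Sigma= \{\sigma_i: G\to Sym (d_i)\}$. This means that the proportion of $a\in [d_i]$ with $\sigma_{i, s t} (a)= \sigma_{i, s} \sigma_{i, t} (a)$ tends to $1$ for all $s, t\in G$, and that the proportion with $\sigma_{i, s} (a)\neq \sigma_{i, t} (a)$ tends to $1$ for $s\neq t$.

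Let $\sigma: G\to Sym (d)$, $S\in \F_G$ and $\delta> 0$. Put
$$X^d_{S, \delta, \sigma}= \Big\{x\in X^d: \frac{1}{d} \sum_{a= 1}^d \rho^2 (s x_a, x_{\sigma_s (a)})< \delta^2\ \text{for all}\ s\in S\Big\}.$$
For a finite set $L\subseteq C (X)$, let $X^d_{S, \delta, \sigma, \mu, L}$ be the set of $x\in X^d_{S, \delta, \sigma}$ with $|\frac{1}{d} \sum_a f (x_a)- \mu (f)|< \delta$ for all $f\in L$. For $\U\in \C_X^o$, let $\U^d$ be the cover of $X^d$ by the \emph{boxes} $U_1\times \cdots\times U_d$ with $U_a\in \U$. Following \cite{Z}, define
\begin{align*}
h (G, \U)&= \inf_{S, \delta} \limsup_{i\to \infty} \frac{1}{d_i} \log N (\U^{d_i}, X^{d_i}_{S, \delta, \sigma_i}), \\
h_\mu (G, \U)&= \inf_{S, \delta, L} \limsup_{i\to \infty} \frac{1}{d_i} \log N (\U^{d_i}, X^{d_i}_{S, \delta, \sigma_i, \mu, L}),
\end{align*}
where $\log 0= - \infty$. The suprema over $\U\in \C_X^o$ are $h (G, X)$ and $h_\mu (G, X)$.

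The following statements are Theorem 4.1, Proposition 3.4 with the remark after it, and Theorems 6.1 and 6.2 of \cite{Z}.

\begin{thm} \label{zhang}
Let $G$ be sofic and $\U\in \C_X^o$.
\begin{enumerate}
\item $h (G, \U)= \max_{\mu\in \mathcal M (X, G)} h_\mu (G, \U)$, where $\max \emptyset= - \infty$.

\item Let $\mu\in \mathcal M (X, G)$. Then $h_\mu (G, \U)\le H_\mu (\U)$. Also $h_\mu (G, X)\le H_\mu (\alpha)$ for each finite generating Borel partition $\alpha$.

\item If $G$ is amenable with F\o lner sequence $\{F_n\}$ and $\mu\in \mathcal M (X, G)$, then
$$h (G, \U)= \lim_{n\to \infty} \frac{\log N (\U_{F_n}, X)}{|F_n|}, \qquad h_\mu (G, \U)= \lim_{n\to \infty} \frac{H_\mu (\U_{F_n})}{|F_n|}.$$
\end{enumerate}
\end{thm}

We shall use one elementary fact twice. Given $S\in \F_G$, $\eta> 0$ and $x\in X^d$, put
\begin{equation} \label{defJ}
J (x)= \{a\in [d]: \rho (s x_a, x_{\sigma_s (a)})\ge \eta\ \text{for some}\ s\in S\}.
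\end{equation}
If $0< p< \frac{1}{2}$ and $|S| \delta^2\le p \eta^2$, then $|J (x)|\le p d$ for all $x\in X^d_{S, \delta, \sigma}$. In particular $J$ takes at most $e^{d H (p)}$ values on this set.

\section{Optimal bounds for the entropy of a cover}

In this section $G$ is sofic, and we determine how well the single number $N (\U_F, X)$ controls $h (G, \U)$.

For $T\subseteq [d]$ write $\sigma (F) T= \{\sigma_f (a): f\in F, a\in T\}$. The \emph{covering density} of $F\in \F_G$ is
$$\kappa (F)= \limsup_{i\to \infty} \frac{\tau_i}{d_i}, \quad \text{where}\quad \tau_i= \min \{|T|: \sigma_i (F) T= [d_i]\}.$$
Let $\D (F)$ be the cover of $\{0, 1\}^G$ by the cylinders $\{x: x_{f^{- 1}}= j\}$, with $f\in F$ and $j\in \{0, 1\}$.

\begin{thm} \label{density}
Let $F\in \F_G$ and $\U\in \C_X^o$. Then
$$h (G, \U)\le \kappa (F) \log N (\U_F, X).$$
For $X= \{0, 1\}^G$ and $\U= \D (F)$, both sides equal $\kappa (F) \log 2$.
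\end{thm}

\begin{thm} \label{log}
Let $\U\in \C_X^o$. Then
$$h (G, \U)\le h^\nv (G, \U) \left(1+ \log \frac{\log N (\U, X)}{h^\nv (G, \U)}\right),$$
where the right-hand side is read as $0$ if $h^\nv (G, \U)= 0$.
\end{thm}

Theorem \ref{log} quantifies the known fact that zero naive entropy excludes positive sofic entropy \cite{Burton, LR}. Both theorems rest on the following estimate.

\begin{lem} \label{partial}
For any sets $T_i\subseteq [d_i]$,
$$h (G, \U)\le \limsup_{i\to \infty} \frac{|T_i| \log N (\U_F, X)+ (d_i- |\sigma_i (F) T_i|) \log N (\U, X)}{d_i}.$$
\end{lem}
\begin{proof}
The compact set $\{(s y)_{s\in F}: y\in X\}\subseteq X^F$ is covered by $N (\U_F, X)$ products of members of $\U$. These products are open, so they cover its $\eta$-neighborhood in the maximum metric for some $\eta> 0$ (this is \cite[Lemma 6.4]{Z}). Fix $0< p< \frac{1}{2}$, define $J$ by \eqref{defJ} with $S= F$, and take $\delta$ with $|F| \delta^2\le p \eta^2$. We drop the index $i$.

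For $x\in X^d_{F, \delta, \sigma}$ record the following data:
\begin{itemize}
\item the set $J (x)$;
\item for each $a\in T\setminus J (x)$, one of the above products containing $(x_{\sigma_s (a)})_{s\in F}$;
\item for each $b\notin \sigma (F) (T\setminus J (x))$, a set containing $x_b$ from a fixed minimal subcover of $\U$.
\end{itemize}
All $x$ with the same data lie in one box. Hence
$$N (\U^d, X^d_{F, \delta, \sigma})\le e^{d H (p)} N (\U_F, X)^{|T|} N (\U, X)^{d- |\sigma (F) T|+ |F| p d}.$$
Let $i\to \infty$ and then $p\to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The inequality is Lemma \ref{partial} for sets $T_i$ realizing $\tau_i$.

Now let $X= \{0, 1\}^G$ and $\U= \D (F)$. Both cylinders $\{x: x_e= j\}$ belong to $f^{- 1} \U$ for every $f\in F$, so $N (\U_F, X)= 2$. For $\omega\in \{0, 1\}^{d_i}$ define $x^\omega\in X^{d_i}$ by $(x^\omega_a)_h= \omega (\sigma_{i, h} (a))$. Given $S$ and $\delta$, asymptotic multiplicativity shows that all the $x^\omega$ lie in $X^{d_i}_{S, \delta, \sigma_i}$ once $i$ is large.

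Consider a box whose $a$-th side prescribes the coordinate $f_a^{- 1}$. If it contains $x^\omega$, then $\omega$ is prescribed on $T= \{\sigma_{i, f_a^{- 1}} (a): a\in [d_i]\}$. The set $\sigma_i (F) T$ contains each $a$ which is fixed by $\sigma_{i, f} \sigma_{i, f^{- 1}}$ for all $f\in F$. Only $o (d_i)$ points remain, and each can be covered by adding one point to $T$. Thus $|T|\ge \tau_i- o (d_i)$, uniformly in the box. It follows that at least $2^{\tau_i- o (d_i)}$ boxes are needed to cover all the $x^\omega$, and so $h (G, \U)\ge \kappa (F) \log 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
We may assume that $\beta= \log N (\U, X)> 0$. Let $F\in \F_G$ and $\gamma= \frac{1}{|F|} \log N (\U_F, X)$. Then $\beta/ |F|\le \gamma\le \beta$, so $t= \log (\beta/ \gamma)$ lies in $[0, |F|]$.

Put each point of $[d_i]$ into $T_i$ independently with probability $t/ |F|$. For all but $o (d_i)$ points $b$, the points $\sigma_{i, f}^{- 1} (b)$, $f\in F$, are distinct. Such a point lies outside $\sigma_i (F) T_i$ with probability at most $e^{- t}$. So $T_i$ can be chosen to make the quotient in Lemma \ref{partial} at most $t \gamma+ e^{- t} \beta+ o (1)$. This gives $h (G, \U)\le \gamma (1+ \log (\beta/ \gamma))$. The last expression is continuous and increasing in $\gamma\in [0, \beta]$, and we take the infimum over $F$.
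\end{proof}

Suppose that $G$ is amenable. A non-empty member of $\D (F)_E$ is a cylinder on a set $T$ with $E\subseteq F T$, and every cylinder on such a set lies in a member of $\D (F)_E$. So Theorems \ref{zhang}(3) and \ref{density} give
$$\kappa (F)= \lim_{n\to \infty} \frac{\min \{|T|: F_n\subseteq F T\}}{|F_n|},$$
which is the usual covering density.

For example, let $G= \Z$ and $F= \{0, 1, 3\}$. Then $\kappa (F)= \frac{2}{5}$ \cite{New}. Indeed, $F+ \{0, 1\}+ 5 \Z= \Z$. In the other direction, a translate of $F$ containing $t+ 2$ meets $F+ t$, so in any covering each translate shares one of its three points with another. Therefore the cover $\D (F)$ of the full $2$-shift by six cylinders already violates \eqref{rule}:
$$h (\Z, \D (F))= \tfrac{2}{5} \log 2> \tfrac{1}{3} \log 2\ge h^\nv (\Z, \D (F)).$$

Newman \cite{New} also proved that the supremum of $\kappa (F)$ over $k$-element sets $F\subseteq \Z$ is $(1+ o (1)) \frac{\log k}{k}$. For $\U= \D (F)$ the bound in Theorem \ref{log} is at most $\frac{1+ \log k}{k} \log 2$. So the ratio of the two sides of Theorem \ref{log} tends to $1$ along nearly extremal sets.

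Entropy pairs are defined by covers with two members. The rule fails for these as well.

\begin{prop} \label{two}
For every $C> 0$ there are a $\Z$-subshift of finite type and a cover $\U$ of it by two clopen sets such that $h (\Z, \U)> C h^\nv (\Z, \U)$.
\end{prop}
\begin{proof}
Let $F\subseteq \Z$ be finite, and let $\tau$ be the shift on $X= [q]^\Z$. For each pair of words $u, v\in [q]^{- F}$ which differ at every coordinate, the complements of their two cylinders cover $X$. List these covers as $\{W^j_0, W^j_1\}$, $0\le j< M$, and let $\W$ be their join. Each cylinder $\{x: x_{- f}= c\}$ with $f\in F$ lies in a member of $\W$. So each $\{x: x_0= c\}$ lies in a member of $\W_F$.

Two points in a member of $\W$ agree somewhere on $- F$. Hence two points in a member of $\W_{[0, n)}$ agree on a set $T\subseteq [0, n)- F$ with $[0, n)\subseteq F+ T$. Since $F+ T+ n \Z= \Z$, we have $|T|\ge \kappa (F) n$. Such a member therefore has uniform Bernoulli measure at most $2^{n+ O (1)} q^{- \kappa (F) n}$, and so $h (\Z, \W)\ge \kappa (F) \log q- \log 2$.

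Let $Y= X\times \{0, \dots, M- 1\}$ be the tower with $(x, j)\mapsto (x, j+ 1)$ for $j< M- 1$ and $(x, M- 1)\mapsto (\tau x, 0)$. Put $U_i= \bigcup_j W^j_i\times \{j\}$ and $\U= \{U_0, U_1\}$. The trace of $\U_{[0, M n)}$ on the bottom level is $\W_{[0, n)}$, so
$$h (\Z, \U)\ge \frac{\kappa (F) \log q- \log 2}{M}.$$
Let $I\subseteq \Z$ be finite with $|F+ I|= |F| |I|$, and put $E= M (F+ I)+ [0, M)$. On each level, the partition by the coordinates in $I+ \{0, 1\}$ is finer than the trace of $\U_E$. Thus $N (\U_E, Y)\le M q^{2 |I|}$, and letting $|I|\to \infty$ gives $h^\nv (\Z, \U)\le 2 \log q/ (M |F|)$. Now use Newman's theorem to choose $F$ with $|F| \kappa (F)> 2 C$, and take $q$ large.
\end{proof}

\section{The infimum rule and zero entropy}

The covers of the previous section live on special systems. In this section we show that every system of positive entropy has covers which violate the rule by any prescribed factor.

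\begin{thm} \label{main}
Let $G$ be a sofic group with an infinite amenable subgroup. Let $\V\in \C_X^o$ and $\epsilon> 0$. Then there exists $\U\in \C_X^o$ with $h^\nv (G, \U)< \epsilon$ such that, for every sofic approximation,
$$h (G, \U)\ge h (G, \V)- \epsilon\quad \text{and}\quad h_\mu (G, \U)\ge h_\mu (G, \V)- \epsilon\ \text{for all}\ \mu\in \mathcal M (X, G).$$
\end{thm}

By Theorem \ref{log}, one cannot ask for $h^\nv (G, \U)= 0$ when $h (G, \V)> \epsilon$.

\begin{cor} \label{char}
Let $G$ be amenable. The following are equivalent:
\begin{enumerate}
\item $h (G, X)= 0$;
\item $h (G, \U)= h^\nv (G, \U)$ for all $\U\in \C_X^o$;
\item there is $C> 0$ with $h (G, \U)\le C h^\nv (G, \U)$ for all $\U\in \C_X^o$.
\end{enumerate}
For each $\mu\in \mathcal M (X, G)$ the same is true with $h_\mu, h^\nv_\mu$ in place of $h, h^\nv$.
\end{cor}
\begin{proof}
Theorem \ref{zhang}(3) gives $0\le h^\nv (G, \U)\le h (G, \U)$, so (1) implies (2). Clearly (2) implies (3). If (3) holds, then Theorem \ref{main} gives $h (G, \V)\le (C+ 1) \epsilon$ for all $\V$ and $\epsilon$, which is (1). The argument for $\mu$ is the same, because $h^\nv_\mu (G, \U)\le h^\nv (G, \U)$.
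\end{proof}

A member of the cover $\U$ will reveal a few sums of values of a function along an orbit, and one such list of sums will serve a whole translate of a large set $F$. This makes the naive entropy small. However, translates of $F$ will be unable to cover the group without overlapping heavily. So each site takes part in many revealed sums, and its value can be recovered from a sparse sample of the other sites. We need two combinatorial lemmas.

\begin{lem} \label{holes}
Let $\Gamma$ be a countably infinite amenable group and $m\in \N$. There exist $K, F\in \F_\Gamma$ such that $|K^{- 1} F|\le 4 |F|$ and $K\not\subseteq F t_1\cup \cdots\cup F t_m$ for all $t_1, \dots, t_m\in \Gamma$.
\end{lem}
\begin{proof}
Put $K_0= \{e\}$. For $j= 1, \dots, m$ in turn, choose $L_j\in \F_\Gamma$ with $|L_j|\ge 4 m |K_{j- 1}|$. Choose a maximal set $C_j\subseteq \Gamma$ such that the sets $L_j c$, $c\in C_j$, are pairwise disjoint, and put
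$$Z_j= K_{j- 1} C_j, \qquad K_j= K_{j- 1} L_j^{- 1} L_j.$$
Let $g, t\in \Gamma$. By maximality $L_j^{- 1} L_j g t^{- 1}$ contains some $c\in C_j$, and then $g'= c t$ satisfies
\begin{equation} \label{nest}
K_{j- 1} g'\subseteq K_j g\cap Z_j t.
\end{equation}

Let $K= K_m$. By amenability there is $E_0\in \F_\Gamma$ with $|K^{- 1} E_0|\le 2 |E_0|$ and $|L_j K_{j- 1}^{- 1} E_0|\le 2 |E_0|$ for all $j$. At most $2 |E_0|/ |L_j|$ points of $C_j$ lie in $K_{j- 1}^{- 1} E_0$, so $|Z_j\cap E_0|\le |E_0|/ (2 m)$. Hence $F= E_0\setminus \bigcup_j Z_j$ satisfies $|F|\ge |E_0|/ 2$, and so $|K^{- 1} F|\le 4 |F|$.

Given $t_1, \dots, t_m$, start from $g_m= e$. Use \eqref{nest} to choose $g_{m- 1}, \dots, g_0$ with $K_{j- 1} g_{j- 1}\subseteq K_j g_j\cap Z_j t_j$. Then $g_0$ lies in $K$ and in every $Z_j t_j$. So it lies in no $F t_j$.
\end{proof}

Let $\B$ be a partition of a set $E\in \F_G$. For $y\in E$, let $B (y)$ be the block containing $y$, and put $R_y= B (y) y^{- 1}\setminus \{e\}$.

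\begin{lem} \label{checks}
Let $\ell\ge 2$ be an integer and let $E\in \F_G$ satisfy $|E|\ge 2 \ell^2$. There is a partition $\B$ of $E$ into at most $2 |E|/ \ell$ blocks, each of size at most $\ell$, with the following property. For every $r\in \N$, any $3 \ell^4 r$ distinct points of $E$ include $r$ points $y$ whose sets $R_y$ are pairwise disjoint.
\end{lem}
\begin{proof}
We choose disjoint blocks of size $\ell$ one after another. At a given stage, let $n (u)$ be the number of points $y$ already used for which $u\in R_y$. Call $u$ \emph{saturated} if $n (u)\ge 2 \ell^3$. We have $n (u)= n (u^{- 1})$ and $\sum_u n (u)\le \ell |E|$. So the saturated elements form a symmetric set of size at most $|E|/ (2 \ell^2)$.

Suppose that at least $|E|/ \ell$ points are unused. Then we can pick distinct unused points $y_1, \dots, y_\ell$ in turn so that no $y_i y_j^{- 1}$ is saturated. Indeed, at each step the number of excluded points is at most
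$$(\ell- 1) \Big(1+ \frac{|E|}{2 \ell^2}\Big)\le \frac{(\ell- 1) |E|}{\ell^2}< \frac{|E|}{\ell}.$$
The new block $\{y_1, \dots, y_\ell\}$ leaves $n (u)$ unchanged if $u$ is saturated, and otherwise increases it by at most $\ell$. When fewer than $|E|/ \ell$ points remain, make each of them a block by itself.

There are at most $2 |E|/ \ell$ blocks, and at the end $n (u)\le 3 \ell^3$ for all $u$. Thus each $R_y$ meets $R_{y'}$ for fewer than $3 \ell^4$ points $y'\neq y$. The last assertion follows by greedy selection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the cover.} Write $\V= \{V_1, \dots, V_k\}$. Define $\varphi: X\to [0, 1]^k$ by $\varphi_i (x)= \min \{1, \rho (x, X\setminus V_i)\}$, with $\varphi_i= 1$ if $V_i= X$. Give $\R^k$ the maximum norm, and put $\lambda= \frac{1}{2} \min_x \|\varphi (x)\|> 0$. Any subset of $X$ whose image under $\varphi$ has diameter at most $\lambda$ lies in a member of $\V$.

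For $\ell\ge 2$ put $\theta= \lambda/ (\ell+ 2)$. Cover $[0, \ell]^k$ by a family $\mathcal Q$ of $Q\le (2 \ell/ \theta+ 2)^k$ open sets of diameter at most $\theta$. Since $\log Q= O (\log \ell)$, we can fix $\ell$, then $0< p< \frac{1}{2}$, and then $r\in \N$, so that
\begin{equation} \label{constants}
\frac{8 \log Q}{\ell}< \epsilon, \qquad H (p)+ 4 p \log Q< \epsilon, \qquad (1- p^\ell)^r< p.
\end{equation}
Apply Lemma \ref{holes} to an infinite amenable subgroup of $G$, with $m= 3 \ell^4 r$. We obtain $K$ and $F$, and put $E= K^{- 1} F$. Since $K$ is covered by $|K|$ translates of $F$, we have $|E|\ge |K|> m\ge 2 \ell^2$. Let $\B$ be the partition of $E$ given by Lemma \ref{checks}. Define
$$\varphi_B (x)= \sum_{b\in B} \varphi (b x), \qquad \W= \bigvee_{B\in \B} \varphi_B^{- 1} \mathcal Q, \qquad \U= \{f W: f\in F, W\in \W\}.$$
Each member of $\W$ belongs to $f^{- 1} \U$ for every $f\in F$, and hence to $\U_F$. Therefore
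$$h^\nv (G, \U)\le \frac{\log |\W|}{|F|}\le \frac{2 |E| \log Q}{\ell |F|}\le \frac{8 \log Q}{\ell}< \epsilon.$$

\emph{Step 2: reduction to one box.} Choose $\eta> 0$ such that $\rho (x, x')< \eta$ implies
\begin{equation} \label{cont}
\|\varphi (x)- \varphi (x')\|\le \frac{\theta}{\ell}\quad \text{and}\quad \|\varphi_B (f^{- 1} x)- \varphi_B (f^{- 1} x')\|\le \frac{\theta}{\ell}
\end{equation}
for all $B\in \B$ and $f\in F$. Put $S= K\cup E E^{- 1}$, define $J$ by \eqref{defJ}, and take $\delta> 0$ with $|S| \delta^2\le p \eta^2$. Let $\sigma: G\to Sym (d)$ be such that $s\mapsto \sigma_s (a)$ is injective on $S$ for all but at most $p d$ points $a$. This is true of all late terms of any sofic approximation. We claim that every box $\mathbf U\in \U^d$ satisfies
\begin{equation} \label{claim}
N (\V^d, \mathbf U\cap X^d_{S, \delta, \sigma})\le e^{\epsilon d}.
\end{equation}
The claim gives $N (\V^d, \Omega)\le e^{\epsilon d} N (\U^d, \Omega)$ for every $\Omega\subseteq X^d_{S, \delta, \sigma}$. Taking $\Omega= X^d_{S', \delta', \sigma}$ and $\Omega= X^d_{S', \delta', \sigma, \mu, L}$, with $S'\supseteq S$ and $\delta'\le \delta$, then proves the theorem.

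\emph{Step 3: a sparse sample.} Fix $\mathbf U= \prod_{v\in [d]} f_v W_v$, where $f_v\in F$ and $W_v\in \W$. For $a\in [d]$ and $g\in K$ put
$$y (a, g)= g^{- 1} f_{\sigma_g (a)}\in E.$$
Then $g\in F y (a, g)^{- 1}$. By Lemma \ref{holes}, for each $a$ the set $\{y (a, g): g\in K\}$ has more than $m$ elements. By Lemma \ref{checks}, it contains a set $Y (a)$ of $r$ points whose sets $R_y$ are pairwise disjoint.

Given $P\subseteq [d]$, call $a$ \emph{recoverable} if $\sigma (R_y) \{a\}\subseteq P$ for some $y\in Y (a)$. Put each point into $P$ independently with probability $p$. If $s\mapsto \sigma_s (a)$ is injective on $S$, then the $r$ events in this definition are independent, and each has probability at least $p^\ell$. By \eqref{constants}, the expected number of points which are not recoverable is at most $2 p d$. So we can fix $P$ such that
$$P'= P\cup \{a: a\ \text{is not recoverable}\}$$
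has at most $3 p d$ elements. Note that $P$ and $P'$ depend only on $\sigma$ and the box.

\emph{Step 4: recovery.} For $x\in \mathbf U\cap X^d_{S, \delta, \sigma}$ record the set $J (x)$. For each $a\in P'\cup J (x)$ record also a member of $\mathcal Q$ containing $\varphi (x_a)$. This splits $\mathbf U\cap X^d_{S, \delta, \sigma}$ into at most $e^{d H (p)} Q^{4 p d}\le e^{\epsilon d}$ classes. Fix a class, let $J$ be the common value of $J (x)$ on it, and fix $a\in [d]$. To prove \eqref{claim}, it suffices to show that the values $\varphi (x_a)$, for $x$ in the class, form a set of diameter at most $\lambda$.

This is clear if $a\in P'\cup J$. Otherwise there is $g\in K$ such that $y= y (a, g)$ satisfies $\sigma (R_y) \{a\}\subseteq P$. Put $v= \sigma_g (a)$ and $B= B (y)$. Since $f_v^{- 1} g= y^{- 1}$, we have the identity
$$\varphi (x_a)= \varphi_B (f_v^{- 1} g x_a)- \sum_{u\in R_y} \varphi (u x_a).$$
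The right-hand side has at most $\ell$ terms, and $a\notin J$. So by \eqref{cont}, $\varphi (x_a)$ is within $\theta$ of
\begin{equation} \label{approx}
\varphi_B (f_v^{- 1} x_v)- \sum_{u\in R_y} \varphi (x_{\sigma_u (a)}).
\end{equation}
As $x$ runs over the class, each term of \eqref{approx} stays in one member of $\mathcal Q$. For the first term this holds because $f_v^{- 1} x_v\in W_v$, and for the others because $\sigma_u (a)\in P$. The diameter in question is therefore at most $(\ell+ 2) \theta= \lambda$.
\end{proof}

\section{The variational principle for naive entropy}

For amenable $G$, the quantities $h^\nv (G, X)$ and $h^\nv_\mu (G, X)$ are the classical entropies \cite{DFR}, so they satisfy the variational principle. In this section we show that this property characterizes amenability. An action with no invariant measure would be a degenerate counterexample, so we insist on unique ergodicity.

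\begin{thm} \label{vp}
Let $G$ be non-amenable.
\begin{enumerate}
\item There is a subshift $X\subseteq \{0, 1, 2\}^G$ with exactly one invariant measure $\mu$, such that $h^\nv_\mu (G, X)= 0$ and $h^\nv (G, X)= \infty$. If $G$ is sofic, then $h (G, X)= 0$ for every sofic approximation.

\item If $G$ is residually finite, then there is a minimal subshift $X\subseteq \{0, 1, 2\}^G$ with exactly one invariant measure $\mu$, such that $h^\nv_\mu (G, X)= 0$ and $h^\nv (G, X)= \infty$.
\end{enumerate}
\end{thm}

We first split $G$ into two sets of zero density. Such splittings are known in connection with Solecki's densities (see \cite{Ba}); we include a proof.

\begin{lem} \label{color}
Let $G$ be non-amenable. There is a map $c: G\to \{1, 2\}$ such that, for each $i\in \{1, 2\}$ and $\epsilon> 0$, some finitely supported probability vector $(p_h)_{h\in G}$ satisfies
\begin{equation} \label{null}
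\sum_{h:\, c (h g)= i} p_h\le \epsilon\quad \text{for all}\ g\in G.
\end{equation}
\end{lem}
\begin{proof}
A non-amenable group has a non-trivial minimal strongly proximal flow $Y$ \cite[Chapter III]{Gl}. So the orbit closure of any probability measure on $Y$ contains all point masses. Take $y_1\neq y_2$ in $Y$, and continuous functions $\varphi_1, \varphi_2\ge 0$ with $\varphi_1+ \varphi_2= 2$ and $\varphi_i (y_i)= 0$. Choose $c (g)$ so that $\varphi_{c (g)} (g y_1)\ge 1$.

Suppose that $0$ is not in the norm closed convex hull of $\{\varphi_i\circ h: h\in G\}$. By the Hahn--Banach theorem, some signed measure $\nu$ satisfies $\nu (\varphi_i\circ h)\ge 1$ for all $h$. The same then holds for its positive part $\nu^+$. This is impossible, since the translates of $\nu^+$ accumulate at a multiple of the point mass at $y_i$. Hence $\sum_h p_h\, \varphi_i\circ h\le \epsilon$ for some finitely supported probability vector $(p_h)$. Evaluating at $g y_1$ gives \eqref{null}.
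\end{proof}

\begin{proof}[Proof of Theorem \ref{vp}]
Let $\alpha$ be the partition by the coordinate at $e$. In both parts we shall have
\begin{equation} \label{many}
N (\alpha_F, X)\ge 2^{|F|/ 2}\quad \text{for all}\ F\in \F_G.
\end{equation}
This gives $h^\nv (G, \alpha_K)\ge \frac{\log 2}{2} \inf_F |K F|/ |F|$. By non-amenability the right-hand side is unbounded in $K$, so $h^\nv (G, X)= \infty$.

(1) Let $X$ be the closure of the set of all $z$ for which there is $g\in G$ with $z_h\in \{0, c (h g)\}$ for every $h$. This is a subshift satisfying \eqref{many}. With $i$, $\epsilon$ and $(p_h)$ as in \eqref{null}, every $z\in X$ satisfies $\sum_{h:\, z_h= i} p_h\le \epsilon$. Integrating, we see that $\{z: z_e= i\}$ is null for every invariant measure. So the only invariant measure is the point mass $\mu$ at the zero configuration, and $h^\nv_\mu (G, X)= 0$. If $G$ is sofic, Theorem \ref{zhang} gives $h (G, \U)= h_\mu (G, \U)\le H_\mu (\U)= 0$ for all $\U\in \C_X^o$. The fixed point gives $h (G, \U)\ge 0$.

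(2) \emph{Construction.} Let $e\in W_1\subseteq W_2\subseteq \cdots$ be finite symmetric sets with union $G$. We define finite index normal subgroups $G= G_0\supseteq G_1\supseteq \cdots$ and sets $\emptyset= S_0\subseteq S_1\subseteq \cdots$, where $S_j$ is a union of cosets of $G_j$. At the same time we define a configuration $\xi$ which is constant on each coset of $G_j$ inside $S_j$.

At stage $j$, consider all pairs $(r, w)$, where $r\in G/ G_{j- 1}$ and $w$ is a word on $W_j$ with $w_h\in \{0, c (h)\}$ for all $h$. Choose $g_{r, w}\in r$ so that the sets $W_j^3 g_{r, w}$ are pairwise disjoint. Let $A_j$ be the union of these sets and $W_j$. Choose $G_j$ so that $A_j$ injects into $G/ G_j$ and $|A_j|\le 2^{- j- 1} [G: G_j]$. Put $S_j= S_{j- 1}\cup A_j G_j$. For $g\in S_j\setminus S_{j- 1}$ set
$$\xi_g= \begin{cases} w_h & \text{if}\ g\in h g_{r, w} G_j\ \text{for some}\ h\in W_j\ \text{and some}\ (r, w), \\ 0 & \text{otherwise}. \end{cases}$$
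Let $X$ be the orbit closure of $\xi$. For $\gamma\in G_j$ the configurations $\gamma \xi$ and $\xi$ agree on $W_j$. So $\xi$ is uniformly recurrent, and $X$ is minimal.

Let $F\subseteq W_j$. Fewer than half of the cosets of $G_{j- 1}$ lie in $S_{j- 1}$. By averaging, there is $r\in G/ G_{j- 1}$ such that $h r\cap S_{j- 1}= \emptyset$ for at least half of the $h\in F$. For these $h$ and every $w$ we have $(g_{r, w} \xi)_h= w_h$. This proves \eqref{many}.

\emph{An invariant measure.} Let $\widehat G= \varprojlim G/ G_j$. Let $\widehat S_j\subseteq \widehat G$ be the clopen set corresponding to $S_j$, and put $\widehat S= \bigcup_j \widehat S_j$. For $y\in \widehat S_j$, let $\psi (y)$ be the value of $\xi$ on the coset of $G_j$ determined by $y$. Put $\psi= 0$ off $\widehat S$, and define the equivariant Borel map $\Psi (y)= (\psi (h y))_{h\in G}$.

Given $y$ and a finite set $W$, take $j$ so large that $W\subseteq W_j$ and $W y\cap \widehat S\subseteq \widehat S_{j- 1}$. Let $r$ be the image of $y$ in $G/ G_{j- 1}$, and let $w$ be the zero word. Then $g_{r, w} \xi$ agrees with $\Psi (y)$ on $W$. Hence $\Psi (\widehat G)\subseteq X$, and the image $\mu$ of Haar measure under $\Psi$ lies in $\mathcal M (X, G)$.

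Let $\beta_j$ be the invariant partition of $\widehat G$ given by $G/ G_j$. For any finite Borel partition $\beta$ of $\widehat G$, Shannon entropy with respect to Haar measure satisfies $H (\beta_F)\le H (\beta_j)+ |F| H (\beta| \beta_j)$. Since $H (\beta| \beta_j)\to 0$, we get $h^\nv_\mu (G, X)= 0$.

\emph{Uniqueness.} Let $\nu\in \mathcal M (X, G)$, and let $\widehat X$ be the orbit closure of $(\xi, e)$ in $X\times \widehat G$. We first lift $\nu$ to $\widehat X$. Lift it to the image of $\widehat X$ in $X\times G/ G_j$ by the uniform distribution on each finite fiber, and then to $X\times \widehat G$ by Haar measure on cosets. A cluster point $\widehat \nu$ of these measures as $j\to \infty$ is invariant, is carried by $\widehat X$, and projects to $\nu$. Its projection to $\widehat G$ is Haar measure.

If $(z, y)\in \widehat X$ and $y\in \widehat S$, then $z_e= \psi (y)$ by continuity. We show that
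$$P_i= \{(z, y)\in \widehat X: y\notin \widehat S,\ z_e= i\}$$
is $\widehat \nu$-null for $i= 1, 2$. Then $z= \Psi (y)$ almost everywhere, and so $\nu= \mu$.

Take $(p_h)$ as in \eqref{null}, supported in $W_k$ say. Let $(z, y)\in \widehat X$. Choose $g\in G$ such that $g \xi$ agrees with $z$ on $W_k$, and $g$ agrees with $y$ in $G/ G_k$. Put
$$D= \{h\in W_k: h g\notin S_k,\ \xi_{h g}\neq 0\}.$$
If $h\in W_k$ and $h (z, y)\in P_i$, then $h\in D$ and $\xi_{h g}= i$.

Suppose that $D\neq \emptyset$, and let $j> k$ be least such that $h_0 g\in S_j$ for some $h_0\in D$. Then $h_0 g\in a g_{r, w} G_j$ for some $a\in W_j$ and some pair $(r, w)$ of stage $j$. Put $g'= h_0^{- 1} a$. For each $h\in D$ we have $h g'\in W_j^3$ and $h g\in h g' g_{r, w} G_j$, so $h g\in S_j\setminus S_{j- 1}$. Since $\xi_{h g}\neq 0$, the disjointness and injectivity required at stage $j$ force $h g'\in W_j$ and $\xi_{h g}= w_{h g'}= c (h g')$.

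By \eqref{null}, it follows that $\sum_h p_h 1_{P_i} (h (z, y))\le \epsilon$. This inequality is trivial if $D= \emptyset$. Integrating gives $\widehat \nu (P_i)\le \epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Comparing orbit IE-pairs with entropy pairs}

In this section we separate the naive and the sofic theory at the level of pairs. Theorem \ref{vp} does not do this, because positive naive entropy need not produce any non-diagonal orbit IE-pair \cite{LR}.

A set $I\subseteq G$ is an \emph{independence set} for $(U_0, U_1)$ if $\bigcap_{s\in I'} s^{- 1} U_{\omega (s)}\neq \emptyset$ for all finite $I'\subseteq I$ and all $\omega\in \{0, 1\}^{I'}$. A pair $(z_0, z_1)$ is an \emph{orbit IE-pair} if, for all neighborhoods $U_0\ni z_0$ and $U_1\ni z_1$, there is $q> 0$ such that each $F\in \F_G$ contains an independence set of size at least $q |F|$. The non-diagonal $\Sigma$-IE-pairs of Kerr and Li are the entropy pairs of \cite{Z}, and they exist only when $h (G, X)> 0$ \cite[Remark 4.4 and Proposition 4.16]{KL13}.

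\begin{thm} \label{pairs}
Let $G$ be the free group of rank two. There is a compact metric $G$-space $X$ with a non-diagonal orbit IE-pair, such that $h (G, X)\le 0$ for every sofic approximation, with equality for some. In particular, this pair is not a $\Sigma$-IE-pair for any $\Sigma$.
\end{thm}
\begin{proof}
Let $G_1\supseteq G_2\supseteq \cdots$ be normal subgroups of finite indices $n_j$, with trivial intersection. With the diagonal action, put
$$X_j= \{(y, x)\in G/ G_j\times (\Z/ 2)^G: x\ \text{vanishes off the coset}\ y^{- 1}\}.$$
The fiber of $X_j$ over the trivial coset is the full shift $Y_j= (\Z/ 2)^{G_j}$.

Let $a, b$ be two members of a free basis of $G_{j+ 1}$. The Ornstein--Weiss map $x\mapsto (x_h+ x_{a h}, x_h+ x_{b h})_h$ is a continuous $G_{j+ 1}$-equivariant homomorphism $Y_{j+ 1}\to Y_{j+ 1}^2$. It is onto, since the edges $\{h, a h\}$ and $\{h, b h\}$ form a forest. As a $G_{j+ 1}$-space, $Y_j$ is a finite power of $Y_{j+ 1}$. Iterating and projecting, we get a continuous $G_{j+ 1}$-equivariant surjective homomorphism $Y_{j+ 1}\to Y_j$. It extends uniquely to a factor map $X_{j+ 1}\to X_j$. Let $X$ be the inverse limit, with projections $\pi_j$.

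Partition $X_j$ into $X_j\setminus Y_j$ and the two cylinders of $Y_j$ at $e$. This partition is generating, and its Shannon entropy is at most $\epsilon_j= H (1/ n_j)+ (\log 2)/ n_j$ for every invariant measure. So $h (G, X_j)\le \epsilon_j$ by Theorem \ref{zhang}.

Let $\U\in \C_X^o$. For all large $j$ there is $\V\in \C^o_{X_j}$ such that $\pi_j^{- 1} \V$ is finer than $\U$. By uniform continuity, for all $S$ and $\delta$ there is $\delta'> 0$ such that $\pi_j$ maps each $X^d_{S, \delta', \sigma}$ into $(X_j)^d_{S, \delta, \sigma}$. Hence $h (G, \U)\le h (G, \V)\le \epsilon_j$, and letting $j\to \infty$ gives $h (G, X)\le 0$.

The zero configurations form a copy of $\varprojlim G/ G_j$ in $X$. Choose one of its points above each element of $G/ G_j$, and let $\sigma_j$ be the action of $G$ on $G/ G_j$. For given $S$ and $\delta$, the chosen tuple lies in $X^{n_j}_{S, \delta, \sigma_j}$ once $j$ is large. Thus $h (G, X)= 0$ for this sofic approximation.

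Finally, take $z_0\neq z_1$ in $\varprojlim Y_j\subseteq X$, with neighborhoods $U_0$ and $U_1$. For some $j$ these contain the preimages of two cylinders of $Y_j$ on a common non-empty finite set $W\subseteq G_j$. Let $F\in \F_G$. Some coset $G_j g$ contains at least $|F|/ n_j$ points of $F$. Among them we can choose a set $I$, with $|I|\ge |F|/ (n_j |W|^2)$, such that the sets $W s$, $s\in I$, are pairwise disjoint. Patterns on the disjoint sets $W s g^{- 1}\subseteq G_j$ can be prescribed freely in $Y_j$, and $\pi_j$ is onto. So $I g^{- 1}$ is an independence set for $(U_0, U_1)$, and hence so is $I$. Therefore $(z_0, z_1)$ is an orbit IE-pair.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM}
R.~L. Adler, A.~G. Konheim, and M.~H. McAndrew, \emph{Topological entropy}, Trans. Amer. Math. Soc. \textbf{114} (1965), 309--319.

\bibitem{Ba}
T.~Banakh, \emph{The Solecki submeasures and densities on groups}, preprint, arXiv:1211.0717.

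\bibitem{Bl}
F.~Blanchard, \emph{A disjointness theorem involving topological entropy}, Bull. Soc. Math. France \textbf{121} (1993), 465--478.

\bibitem{BGH}
F.~Blanchard, E.~Glasner, and B.~Host, \emph{A variation on the variational principle and applications to entropy pairs}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 29--43.

\bibitem{Bo10}
L.~Bowen, \emph{Measure conjugacy invariants for actions of countable sofic groups}, J. Amer. Math. Soc. \textbf{23} (2010), 217--245.

\bibitem{Bo16}
L.~Bowen, \emph{Zero entropy is generic}, Entropy \textbf{18} (2016), Paper No. 220.

\bibitem{Burton}
P.~Burton, \emph{Naive entropy of dynamical systems}, Israel J. Math. \textbf{219} (2017), 637--659.

\bibitem{CP}
M.~I. Cortez and S.~Petite, \emph{$G$-odometers and their almost one-to-one extensions}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 1--20.

\bibitem{DFR}
T.~Downarowicz, B.~Frej, and P.-P. Romagnoli, \emph{Shearer's inequality and infimum rule for Shannon entropy and topological entropy}, Dynamics and numbers, Contemp. Math., vol. 669, Amer. Math. Soc., 2016, pp.~63--75; arXiv:1502.07459.

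\bibitem{GRL}
F.~Garc\'ia-Ramos and H.~Li, \emph{Local entropy theory and applications}, preprint, arXiv:2401.10012 (2026 version).

\bibitem{Gl}
S.~Glasner, \emph{Proximal flows}, Lecture Notes in Mathematics, vol. 517, Springer-Verlag, 1976.

\bibitem{HYZ}
W.~Huang, X.~Ye, and G.~H. Zhang, \emph{Local entropy theory for a countable discrete amenable group action}, J. Funct. Anal. \textbf{261} (2011), 1028--1082.

\bibitem{KT}
J.~Katz and L.~Trevisan, \emph{On the efficiency of local decoding procedures for error-correcting codes}, Proc. 32nd ACM Symposium on Theory of Computing, 2000, pp.~80--86.

\bibitem{KL11}
D.~Kerr and H.~Li, \emph{Entropy and the variational principle for actions of sofic groups}, Invent. Math. \textbf{186} (2011), 501--558.

\bibitem{KL13}
D.~Kerr and H.~Li, \emph{Combinatorial independence and sofic entropy}, Commun. Math. Stat. \textbf{1} (2013), 213--257.

\bibitem{LR}
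H.~Li and Z.~Rong, \emph{Combinatorial independence and naive entropy}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2136--2147.

\bibitem{MO}
J.~Moulin~Ollagnier, \emph{Ergodic theory and statistical mechanics}, Lecture Notes in Mathematics, vol. 1115, Springer-Verlag, 1985.

\bibitem{New}
D.~J. Newman, \emph{Complements of finite sets of integers}, Michigan Math. J. \textbf{14} (1967), 481--486.

\bibitem{OW}
D.~S. Ornstein and B.~Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem{R}
P.-P. Romagnoli, \emph{A local variational principle for the topological entropy}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1601--1610.

\bibitem{Wi}
S.~Williams, \emph{Toeplitz minimal flows which are not uniquely ergodic}, Z. Wahrsch. Verw. Gebiete \textbf{67} (1984), 95--107.

\bibitem{Z}
G.~H. Zhang, \emph{Local variational principle concerning entropy of a sofic group action}, J. Funct. Anal. \textbf{262} (2012), 1954--1985. Statement numbers refer to the arXiv version of September 2011.

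\end{thebibliography}

\end{document}
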